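\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm1}{Theorem \ref{thm:cone}}
\newtheorem*{mainthm2}{Theorem \ref{thm:product}}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{mdef}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\newtheorem*{keywords}{Keywords}

\title{Cones over expanders in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cone over a tower of expanders is coarsely contractible. We show that it is
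not a convex subgraph of any locally finite vertex-transitive graph. Nor does
such a graph contain convex copies of quotients of a product of trees which have
unbounded injectivity radius and expand uniformly in one of the two directions.
Thus the convex embeddings of expanders into Cayley graphs provided by small
cancellation theory have no analogue for these spaces. We do not decide whether
they embed coarsely into groups.
\end{abstract}

\begin{msc}
20F65, 05C48, 51F30.
\end{msc}
\begin{keywords}
Coarse contractibility, expanders, convex subgraphs, products of trees.
\end{keywords}

\section*{Introduction}
Let $X$ be a proper metric space. The coarse co-assembly map
$$\mu^*:\tilde K_{1-*}(\mathfrak{c}(X))\to KX^*(X)$$
of Emerson and Meyer is an isomorphism if $X$ is a finitely generated group which
embeds coarsely into Hilbert space \cite{EmeMey}. For general spaces of bounded
geometry it need not even be rationally surjective \cite{Lim}, as was deduced
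from the recent counterexample to the coarse Novikov conjecture \cite{OpenAI}.

Wulff \cite{Wul} proved that the unreduced version of $\mu^*$ is a ring
homomorphism for all coarsely contractible spaces. One would like to know whether
it is a ring isomorphism for all coarsely contractible \emph{groups}, a class
which includes the automatic groups. Engel and Wulff \cite{EngWul} obtained
surjectivity from combings which are coherent and expanding. The classical source
of counterexamples in coarse index theory are expanders \cite{HLS}, so the first
thing to ask is whether an expander can be contracted inside a group.

Inside a space this is easy. If $X_0\leftarrow X_1\leftarrow\cdots$ is a tower of
coverings between expanders, then joining each vertex to its image yields a
coarsely contractible graph, the \emph{cone} over the tower. On the other hand,
expanders can be placed in groups by small cancellation \cite{Gro,Osa}, and the
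expanders of large girth in Osajda's groups are convex subgraphs of the Cayley
graph \cite{GruSis}. It is tempting to combine the two constructions. Our first
main result says that this cannot produce a convex cone.

\begin{mainthm1}
The cone over an infinite tower of $h$-expanders is not a convex subgraph of any
connected, locally finite, vertex-transitive graph.
\end{mainthm1}

This is a special case of Theorem \ref{thm:homotopy}, which concerns homotopies
of arbitrary expanders. If such a homotopy is convex at most places up to a
certain fixed scale, then it changes the entropy of the image only at a small
rate.

The same method applies to finite quotients of a product $T\times T'$ of regular
trees of degree at least three. Call the edges in the direction of $T$
horizontal. A vertex $y$ of a subgraph $Y\subset\Gamma$ is \emph{$r$-convex} if
every geodesic of $\Gamma$ of length at most $r$ from $y$ to a vertex of $Y$ lies
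in $Y$.

\begin{mainthm2}
Let $\Gamma$ be a connected, locally finite, vertex-transitive graph and $h>0$.
There are $r\in\N$ and $\varepsilon>0$ with the following property. Let
$X\subset\Gamma$ be a subgraph which is a finite quotient of a product of trees
of injectivity radius at least $r$ and whose horizontal graph is an $h$-expander.
Then at least $\varepsilon|X|$ vertices of $X$ are not $r$-convex.
\end{mainthm2}

The basic examples are the Ramanujan square complexes of \cite{JorLiv}, whose
horizontal and vertical graphs are both Lubotzky--Phillips--Sarnak graphs. By
Osajda's theorem, each of these two families of graphs has a subsequence which is
convex in a Cayley graph. No subsequence of the square complexes has this
property. Note that counting shows that one Cayley graph cannot contain all cubic
graphs (cf.\ \cite{BGTT}), whereas Theorem \ref{thm:product} applies to
arbitrarily sparse subsequences of one explicit family.

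These results fall short of answering the question we started with. Convexity is
not a coarse notion, and we neither exclude coarse embeddings of these spaces
into groups nor prove a new case of bijectivity of $\mu^*$. What we show is that
no construction with convex image can embed them, whatever the group.

The idea of the proofs is as follows. Far out in the cone, the vertical paths
converge in law to a shift invariant random ray in $\Gamma$. By homogeneity we
can use this law to prolong the vertical paths starting on one fixed level to
random rays. Convexity implies that the rays at adjacent vertices are parallel
with high probability, and expansion spreads this to most pairs of vertices. We
end up with two distinct parallel rays issuing from the same point. By
recurrence, a typical ray then has infinitely many such companions within a fixed
distance, and there is no room for them in a locally finite graph.

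Playing off two commuting directions against each other by means of a martingale
argument is an idea from the normal subgroup theorem of Margulis \cite{Mar} and
its versions for products \cite{BurMoz,BadSha}. In our situation there is no
lattice to which those theorems could be applied, because the subgraphs need not
be invariant under any automorphism of $\Gamma$.

The paper is organized as follows. Sections \ref{sec:cones} and \ref{sec:ladders}
introduce expanders, cones and convex ladders. Section \ref{sec:forks} contains
the recurrence argument and Section \ref{sec:prolong} the construction of the
random rays. The two main theorems are proved in Sections \ref{sec:homotopies}
and \ref{sec:products}.

\tableofcontents

\section{Expanders and their cones}\label{sec:cones}
All graphs are simple and locally finite, and we identify a graph with its set of
vertices. A subgraph is \emph{convex} if it contains every geodesic between two
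of its vertices.

\begin{mdef}
Let $h>0$. An \emph{$h$-expander} is a finite regular graph $X$ of some degree
$d\geq1$ such that at least $hd|A|$ edges leave each subset $A\subset X$ with
$|A|\leq|X|/2$.
\end{mdef}

We write $\|\cdot\|$ for the total variation norm of a finite signed measure,
i.\,e.\ the $L^1$-norm of a density, and $\E_{x\sim y}$ for the average over the
oriented edges of $X$. The following is the well known Poincar\'e inequality for
maps into $L^1$.

\begin{lem}\label{lem:poincare}
Let $X$ be an $h$-expander and let $\nu_x$, $x\in X$, be finite measures on one
measurable space. If $(x,x')$ is a random pair of vertices such that both $x$ and
$x'$ are uniformly distributed, then
$$\E\,\|\nu_x-\nu_{x'}\|\leq\frac2h\,\E_{x\sim y}\|\nu_x-\nu_y\|.$$
\end{lem}
\begin{proof}
First let $x,x'$ be independent. If $\varphi$ is the characteristic function of a
set $A$ with $|A|\leq|X|/2$, or of its complement, then
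$$\E\,|\varphi(x)-\varphi(x')|\leq\frac{2|A|}{|X|}
\leq\frac1h\,\E_{x\sim y}|\varphi(x)-\varphi(y)|.$$
Integration over level sets extends the outer inequality to all real functions
$\varphi$. Applying it pointwise to the densities of the $\nu_x$ with respect to
$\sum_x\nu_x$, we obtain the claim with the constant $1/h$. For a general pair,
compare $x$ and $x'$ with an independent uniformly distributed vertex.
\end{proof}

\begin{mdef}
A \emph{tower} of $h$-expanders is a sequence of $h$-expanders $X_t$,
$t=0,1,2,\dots$, together with graph coverings $\pi:X_{t+1}\to X_t$ of degree at
least two. Its \emph{cone} is obtained from the disjoint union of the graphs
$X_t$ by joining each $x\in X_{t+1}$ to $\pi(x)$ by a \emph{vertical} edge. We
call $X_t$ the $t$-th \emph{level} of the cone.
\end{mdef}

\begin{example}
The Cayley graphs of $\operatorname{SL}_2(\Z/3^{t+1})$ with respect to the
matrices
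$\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}1&0\\\pm1&1\end{smallmatrix}\right)$
form a tower of $h$-expanders for some $h>0$, by Selberg's theorem (see
\cite{Lub}). The coverings have degree $27$, so the cone has bounded geometry.
\end{example}

\begin{example}
Every cone $Y$ is coarsely contractible in the sense of \cite[Section 9]{Wul}.
Choose $pt\in X_0$, and for $y\in X_t$ let $H(y,n)=\pi^n(y)$ if $n\leq t$ and
$H(y,n)=pt$ otherwise. The map $H:Y\times\N\to Y$ is Lipschitz, starts with the
identity, fixes $pt$ and eventually sends each bounded set to $pt$.
\end{example}

\section{Convex ladders}\label{sec:ladders}
A \emph{path} of length $k\leq\infty$ in a graph is a sequence
$u=(u_0,u_1,\dots)$ of $k+1$ consecutively adjacent vertices. Paths of infinite
length are called \emph{rays}, and $\sigma u=(u_1,u_2,\dots)$ is the shift of the
ray $u$.

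\begin{mdef}
A path is \emph{taut} if each of its finite subpaths is the only geodesic between
its endpoints. A \emph{ladder} of length $k$ is a pair $(u,v)$ of paths of length
$k$, its \emph{rails}, such that $u_j$ is adjacent to $v_j$ for all $j$. Its
\emph{reverse} is $(v,u)$, and we put $\pr(u,v)=u$. The ladder is \emph{convex}
if
\begin{itemize}\itemsep0pt
\item both rails are taut, and
\item for $j\geq1$, the vertices $u_j,v_{j-1}$ have distance two and exactly two
common neighbours, and the same holds for $v_j,u_{j-1}$.
\end{itemize}
\end{mdef}

A ladder is convex if and only if all its finite initial segments are. In a
convex ladder, $v_j$ is the only common neighbour of $u_j$ and $v_{j-1}$ other
than $u_{j-1}$. By induction,
\begin{equation}\label{eq:causal}
v_0,\dots,v_j\quad\text{are determined by}\quad v_0\text{ and }u_0,\dots,u_j.
\end{equation}

\begin{mdef}
\emph{Parallelism} is the equivalence relation on rays which is generated by the
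pairs $(u,v)$ forming an infinite convex ladder. A set of rays is
\emph{saturated} if it is a union of equivalence classes.
\end{mdef}

Parallel rays $u,v$ satisfy $\sup_jd(u_j,v_j)<\infty$. We give the set of rays
the topology of pointwise convergence. For each oriented edge $(u_0,v_0)$, the
infinite convex ladders starting with this edge form the graph of a homeomorphism
$u\mapsto v$ between two compact sets of rays, by \eqref{eq:causal}. In a
connected graph there are only countably many compositions of these maps. Hence
the saturation of a Borel set of rays is a Borel set.

\begin{lem}\label{lem:subgraph}
Let $Y$ be a subgraph of $\Gamma$ and $r\geq2$. Suppose that a ladder of length
at most $r$ is convex in the graph $Y$ and that all its vertices are $r$-convex.
Then it is convex in $\Gamma$.
\end{lem}
\begin{proof}
Let $y\in Y$ be $r$-convex and $d_Y(y,z)\leq r$. Then all geodesics of $\Gamma$
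from $y$ to $z$ lie in $Y$, so $Y$ and $\Gamma$ have the same geodesics from $y$
to $z$. Convexity of the ladder is a statement about such sets of geodesics.
\end{proof}

\begin{example}\label{ex:coneladder}
In a cone, consider a ladder whose rails ascend along vertical edges from two
adjacent vertices of the same level. It is convex. Indeed, each edge changes the
level by at most one and each vertex has at most one neighbour below it, so the
rails are taut. The vertices $u_j$ and $v_{j-1}$ are not adjacent, since
$\pi(u_j)=u_{j-1}\neq v_{j-1}$. A common neighbour on the lower of their two
levels must be $\pi(u_j)$. A common neighbour on the upper level is a neighbour
of $u_j$ lying over $v_{j-1}$, and there is only one because $\pi$ is a covering.
\end{example}

\section{Random rays and forks}\label{sec:forks}
From now on, $\Gamma$ is a connected, locally finite, vertex-transitive graph of
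degree $b$. We fix a vertex $o$ and denote by $K$ its stabilizer in
$\Aut(\Gamma)$, which is a compact group.

\begin{mdef}
A \emph{law} of paths (or ladders) of length $k\leq\infty$ is a Borel probability
measure on the space of $\Aut(\Gamma)$-orbits of such paths (or ladders). A
sequence of laws whose lengths tend to infinity \emph{converges} to a law of
infinite length if, for each finite $k$, the laws of the initial segments of
length $k$ converge.
\end{mdef}

By vertex-transitivity, these orbit spaces are the spaces of $K$-orbits of paths
(or ladders) with $u_0=o$. They are finite for $k<\infty$, and since $K$ is
compact, the orbit space for $k=\infty$ is the inverse limit of the finite ones.
Thus every sequence of laws whose lengths tend to infinity has a convergent
subsequence. The shift, the reversal of ladders and $\pr$ descend to the orbit
spaces. We regard a law as a measure on the invariant Borel sets.

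\begin{mdef}
A ray $u$ \emph{forks} if there is a taut ray $v\neq u$ with $v_0=u_0$ and
$\sup_jd(u_j,v_j)<\infty$.
\end{mdef}

\begin{lem}\label{lem:fork}
If $\mu$ is a shift invariant law of rays, then $\mu$-almost no ray forks.
\end{lem}
\begin{proof}
For an integer $D\geq1$ let $F_D$ be the set of rays $u$ for which there is a
taut ray $v$ with
$$v_0=u_0,\qquad(v_0,\dots,v_D)\neq(u_0,\dots,u_D),\qquad
d(u_j,v_j)\leq D\quad\forall j.$$
The sets $F_D$ are closed and invariant, and their union is the set of forking
rays. Assume $\mu(F_D)>0$. Poincar\'e's recurrence theorem yields a ray $u$ and
times $s_1<s_2<\dots$ with $s_{i+1}-s_i\geq D$ and $\sigma^{s_i}u\in F_D$. Let
$v^i$ be a taut ray witnessing the latter.

Let $M$ exceed the cardinality of a ball of radius $D$, and put $n=s_M$. The $M$
vertices $v^i_{n-s_i}$, $1\leq i\leq M$, lie within distance $D$ of $u_n$. So two
of them coincide, say those with indices $i<l$. Consequently the paths
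$$(v^i_0,\dots,v^i_{n-s_i})\qquad\text{and}\qquad
(u_{s_i},\dots,u_{s_l}=v^l_0,\,v^l_1,\dots,v^l_{n-s_l})$$
have the same endpoints and the same length. The first is taut, so they are
equal. But they differ within the first $D$ steps, because $s_l-s_i\geq D$.
\end{proof}

We will need conditional laws as measures on actual rays and ladders. Recall that
if a compact group acts on a compact metrizable space, then every probability
measure on the orbit space has exactly one invariant lift.

Let $\lambda$ be a law of infinite ladders and $W$ a finite ladder. The orbits of
the stabilizer of $W$ on the infinite ladders extending $W$ correspond
bijectively to the $\Aut(\Gamma)$-orbits of infinite ladders which extend a
translate of $W$. If this set of orbits has positive $\lambda$-measure, we
condition $\lambda$ on it and denote by $\lambda_W$ the invariant lift of the
result. This is a probability measure on the ladders extending $W$. Otherwise we
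put $\lambda_W=0$. For a law $\mu$ of rays and a finite path $w$ we define
$\mu_w$ in the same way. Uniqueness of invariant lifts has the following
consequences.
\begin{enumerate}\itemsep0pt
\item[(L1)] $g_*\lambda_W=\lambda_{gW}$ and $g_*\mu_w=\mu_{gw}$ for all
$g\in\Aut(\Gamma)$.
\item[(L2)] If $\lambda$ is invariant under reversal and $\overline W$ is the
reverse of $W$, then reversal maps $\lambda_W$ to $\lambda_{\overline W}$.
\item[(L3)] Let $\lambda^o$ and $\mu^o$ be the $K$-invariant lifts of $\lambda$
and $\mu$ to the ladders and rays with $u_0=o$. If $W$ starts at $o$, then
$\lambda_W$ is $\lambda^o$ conditioned on the set $[W]$ of extensions of $W$, or
zero if $\lambda^o[W]=0$. The same holds for $\mu_w$. If $\mu=\pr_*\lambda$, then
$\mu^o=\pr_*\lambda^o$.
\end{enumerate}

\section{Prolonging ladders over an expander}\label{sec:prolong}

\begin{mdef}
A \emph{ladder system} $R$ of length $N$ over a finite regular graph $X$ consists
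of
\begin{itemize}\itemsep0pt
\item a finitely supported probability measure $P_x$ on the paths of length $N$
in $\Gamma$, for each $x\in X$,
\item a finitely supported probability measure $P_{xy}$ on the ladders of length
$N$ in $\Gamma$, for each oriented edge $(x,y)$ of $X$,
\end{itemize}
such that $\pr_*P_{xy}=P_x$ and reversal maps $P_{xy}$ to $P_{yx}$. The
\emph{law of $R$} is the law $\lambda_R$ induced by $\E_{x\sim y}P_{xy}$.
\end{mdef}

The next proposition is the heart of the paper. It replaces the paths of a ladder
system by rays whose class under parallelism has almost the same distribution at
most vertices.

\begin{prop}\label{prop:prolong}
For each $n$, let $p_n$ be a probability measure on a finite set of ladder
systems of length $n$ over $h$-expanders. Assume that, along a subsequence, the
laws $\sum_Rp_n(R)\lambda_R$ converge to a law $\lambda$ which is concentrated on
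convex ladders, and put $\mu=\pr_*\lambda$. Let $\delta>0$.

Then for all large $n$ in the subsequence, the following holds for a set of
ladder systems $R$ of $p_n$-measure at least $1-\delta$. There are measures $m_x$
on the rays of $\Gamma$, indexed by the vertices of the expander $X$ underlying
$R$, such that:
\begin{enumerate}\itemsep0pt
\item[(i)] Each $m_x$ is a non-negative linear combination of finitely many
measures $\mu_w$. The distribution of $(u_0,u_1)$ under $m_x$ is dominated by its
distribution under $P_x$. In particular $\|m_x\|\leq1$.
\item[(ii)] The average of $1-\|m_x\|$ over $X$ is at most $\delta$.
\item[(iii)] Let $\nu_x$ be the restriction of $m_x$ to the $\sigma$-algebra of
saturated Borel sets. Then $\E\,\|\nu_x-\nu_{x'}\|\leq\delta$ for every random
pair $(x,x')$ whose components are uniformly distributed on $X$.
\end{enumerate}
\end{prop}
\begin{proof}
For a ladder $W$ of length $k\geq1$ with first rail $w$ put
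$$\Delta(W)=\begin{cases}\|\pr_*\lambda_W-\mu_w\|&\lambda_W\neq0,\\
1&\lambda_W=0.\end{cases}$$
In both cases $\|\pr_*\lambda_W-\mu_w\|\leq\Delta(W)$. By (L1), $\Delta(W)$
depends only on the orbit of $W$. For a law $\kappa$ of ladders of length at
least $k$, let $\Delta_k(\kappa)$ be the expected value of $\Delta$ on the
initial segment of length $k$. We claim that
\begin{equation}\label{eq:martingale}
\Delta_k(\lambda)\to0\qquad(k\to\infty).
\end{equation}

For a neighbour $a$ of $o$, restrict $\lambda^o$ to the ladders $(u,v)$ with
$v_0=a$ and push it forward by $\pr$. The result is dominated by $\mu^o$, so it
has a density $\rho_a\in L^1(\mu^o)$. Let $\rho_{a,k}$ be the conditional
expectation of $\rho_a$ given $u_0,\dots,u_k$.

Consider a ladder $W=(w,w')$ of length $k$ with $w_0=o$ and $\lambda^o[W]>0$, and
put $a=w'_0$. Since $\lambda$ is concentrated on convex ladders, $W$ is convex.
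By \eqref{eq:causal}, it is determined by $(a,w)$, and $[W]$ agrees with
$\{v_0=a,\ u\in[w]\}$ up to a $\lambda^o$-null set. Using (L3) we obtain
$$\lambda^o[W]\cdot\pr_*\lambda_W=1_{[w]}\,\rho_a\,\mu^o,\qquad
\lambda^o[W]\cdot\mu_w=1_{[w]}\,\rho_{a,k}\,\mu^o.$$
Summation over all these $W$ gives
$$\Delta_k(\lambda)=\sum_W\lambda^o[W]\,\Delta(W)
\leq\sum_a\|\rho_a-\rho_{a,k}\|_{L^1(\mu^o)}.$$
The last sum has $b$ terms, each of which tends to zero by the martingale
convergence theorem. This proves \eqref{eq:martingale}.

Put $\eta=\delta\min\{1,h/4\}$ and fix $k$ with $\Delta_k(\lambda)<\eta^2$. There
are only finitely many orbits of ladders of length $k$. Hence
$\sum_Rp_n(R)\Delta_k(\lambda_R)<\eta^2$ for large $n$ in the subsequence, and
$\Delta_k(\lambda_R)\leq\eta$ for a set of $R$ of measure at least
$1-\eta\geq1-\delta$. For such an $R$ define
$$m_x=\sum_wP_x[w]\,\mu_w,\qquad m_{xy}=\sum_WP_{xy}[W]\,\lambda_W,\qquad
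\Delta_{xy}=\sum_WP_{xy}[W]\,\Delta(W),$$
where $w$ and $W$ run over the paths and ladders of length $k$ in $\Gamma$. Note
that $\E_{x\sim y}\Delta_{xy}=\Delta_k(\lambda_R)\leq\eta$.

Property (i) is clear. If $\mu_w=0$, then $\lambda_W=0$ and $\Delta(W)=1$ for
every $W$ with first rail $w$. Thus $1-\|m_x\|\leq\Delta_{xy}$ for each neighbour
$y$ of $x$, and (ii) follows because $X$ is regular.

As $\pr_*P_{xy}=P_x$, we have $\|\pr_*m_{xy}-m_x\|\leq\Delta_{xy}$. The law
$\lambda$ is a limit of laws which are invariant under reversal, so by (L2)
reversal maps $m_{xy}$ to $m_{yx}$. This means that $\pr_*m_{xy}$ and
$\pr_*m_{yx}$ are the distributions of the two rails under $m_{xy}$. These rails
are almost surely parallel, so the two distributions agree on saturated sets.
Therefore
$$\|\nu_x-\nu_y\|\leq\Delta_{xy}+\Delta_{yx}.$$
Lemma \ref{lem:poincare} now bounds the expectation in (iii) by
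$4\eta/h\leq\delta$.
\end{proof}

By (i), every invariant $\mu$-null set of rays is $m_x$-null. In particular,
$m_x$-almost every ray is taut. If $\mu$ is shift invariant, then by Lemma
\ref{lem:fork}
\begin{equation}\label{eq:nofork}
m_x\text{-almost no ray forks.}
\end{equation}

\section{Homotopies of expanders}\label{sec:homotopies}

\begin{mdef}
A \emph{homotopy} of length $N$ of a finite graph $X$ in $\Gamma$ is a sequence
of graph homomorphisms $f_0,\dots,f_N:X\to\Gamma$ such that $f_t(x)$ is adjacent
to $f_{t+1}(x)$ for all $x$ and all $t<N$. For $r\leq N$ it is
\emph{$(r,\varepsilon)$-convex} if the ladder
\begin{equation}\label{eq:swept}
\big((f_t(x),\dots,f_{t+r}(x)),\ (f_t(y),\dots,f_{t+r}(y))\big)
\end{equation}
is convex with probability at least $1-\varepsilon$, where the oriented edge
$(x,y)$ and $t\in\{0,\dots,N-r\}$ are chosen uniformly and independently.
\end{mdef}

We measure the size of a map $f:X\to\Gamma$ by the Shannon entropy $\Ent(f)$ of
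the image of the uniform measure. If all non-empty fibres of $f$ have the same
cardinality, this is $\log|f(X)|$.

\begin{thm}\label{thm:homotopy}
Given $\Gamma$ and $h,\gamma>0$, there are integers $2\leq r\leq N_0$ and
$\varepsilon>0$ such that every $(r,\varepsilon)$-convex homotopy of length
$N\geq N_0$ of an $h$-expander in $\Gamma$ satisfies
$$|\Ent(f_N)-\Ent(f_0)|\leq\gamma N.$$
\end{thm}
\begin{proof}
Otherwise there is, for each $n\geq2$, an $(n,1/n)$-convex homotopy of an
$h$-expander of length $N\geq n^2$ which violates the inequality. We suppress the
dependence of these data on $n$. Reversing time preserves convexity of finite
ladders, so we may assume
\begin{equation}\label{eq:growth}
\Ent(f_N)-\Ent(f_0)>\gamma N.
\end{equation}

For $0\leq t\leq N-n$ let $R_t$ be the ladder system in which $P_{xy}$ is the
point mass at the ladder \eqref{eq:swept} with $r=n$. Give these systems equal
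weights and pass to a subsequence along which their average law converges to some
$\lambda$. For each $k$, the initial segment of length $k$ is $\lambda$-almost
surely convex, so $\lambda$ is concentrated on convex ladders. The law of
$(u_1,\dots,u_{k+1})$ under $\lambda_{R_t}$ is the law of $(u_0,\dots,u_k)$ under
$\lambda_{R_{t+1}}$. As $N-n\to\infty$, it follows that $\mu=\pr_*\lambda$ is
shift invariant.

Let $\delta>0$, let $n$ be large and let $t<N$ be such that the conclusion of
Proposition \ref{prop:prolong} holds for $R_t$. Suppose that $x,x'\in X$ satisfy
$$f_t(x)=f_t(x')\qquad\text{and}\qquad f_{t+1}(x)\neq f_{t+1}(x').$$
Let $B$ be the saturation of the set of taut rays which begin with
$(f_t(x),f_{t+1}(x))$. Then $\nu_x(B)=\|m_x\|$. A ray in $B$ which begins with
$(f_t(x'),f_{t+1}(x'))$ is parallel to a different taut ray with the same initial
vertex, so it forks. Thus $\nu_{x'}(B)=0$ by \eqref{eq:nofork}, and we conclude
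\begin{equation}\label{eq:separated}
\|\nu_x-\nu_{x'}\|+(1-\|m_x\|)\geq1.
\end{equation}

Now choose $x$ uniformly in $X$ and $x'$ uniformly in the fibre of $f_t$ through
$x$. Then $x'$ is uniformly distributed, too. Let $q_t$ be the probability that
$f_{t+1}(x)\neq f_{t+1}(x')$. By \eqref{eq:separated} and parts (ii) and (iii) of
the proposition, $q_t\leq2\delta$.

On each fibre of $f_t$, the map $f_{t+1}$ takes at most $b$ values. A probability
vector $(\alpha_1,\dots,\alpha_b)$ satisfies
$$-\sum_i\alpha_i\log\alpha_i\leq\sum_i\sqrt{\alpha_i(1-\alpha_i)}
\leq\Big(b\Big(1-\sum_i\alpha_i^2\Big)\Big)^{1/2}.$$
Averaging over the fibres and using Jensen's inequality, we see that the
conditional entropy of $f_{t+1}$ given $f_t$ is at most $\sqrt{bq_t}$. Hence
$$\Ent(f_{t+1})-\Ent(f_t)\leq\sqrt{2b\delta}.$$
There are at most $\delta(N+1)+n$ other values of $t$, and for them the left hand
side is at most $\log b$. Altogether,
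$$\Ent(f_N)-\Ent(f_0)\leq N\sqrt{2b\delta}+\big(\delta(N+1)+n\big)\log b.$$
Since $n\leq\sqrt N$, this contradicts \eqref{eq:growth} if $\delta$ is small and
$n$ is large.
\end{proof}

\begin{thm}\label{thm:cone}
The cone over an infinite tower of $h$-expanders is not a convex subgraph of any
connected, locally finite, vertex-transitive graph.
\end{thm}
\begin{proof}
Let the cone be a subgraph of $\Gamma$, and let $r$ and $N=N_0$ be as in Theorem
\ref{thm:homotopy} for $\gamma=\frac12\log2$. For any $s\geq0$, the maps
$$f_t=\pi^{N-t}:X_{s+N}\to X_{s+t}\subset\Gamma,\qquad0\leq t\leq N,$$
form a homotopy of the $h$-expander $X_{s+N}$, and
$$\Ent(f_N)-\Ent(f_0)=\log|X_{s+N}|-\log|X_s|\geq N\log2.$$
So one of the ladders \eqref{eq:swept} is not convex in $\Gamma$. It is convex in
the cone by Example \ref{ex:coneladder}. By Lemma \ref{lem:subgraph}, one of its
vertices is not $r$-convex.
\end{proof}

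The proof shows more: any $N_0+1$ consecutive levels contain a vertex which is
not $r$-convex, with $r$ and $N_0$ depending only on $\Gamma$ and $h$.

\section{Quotients of products of trees}\label{sec:products}
Let $T$ and $T'$ be regular trees of degrees $d,d'\geq3$. We give $T\times T'$
the structure of the Cartesian product graph and call its edges \emph{horizontal}
or \emph{vertical} according to whether they come from $T$ or from $T'$.

\begin{mdef}
A \emph{finite quotient of a product of trees} of injectivity radius at least
$r\geq2$ is a finite graph $X=\Lambda\backslash(T\times T')$, where $\Lambda$ is
a subgroup of $\Aut(T)\times\Aut(T')$ whose non-trivial elements move every
vertex by more than $2r$. Its \emph{horizontal graph} consists of all vertices
and all horizontal edges.
\end{mdef}

\begin{example}
Let $p,\ell,q$ be distinct primes congruent to $1$ modulo $4$, such that $q$ is
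large and $p,\ell$ are squares modulo $q$. The integral quaternions of norms $p$
and $\ell$ generate a lattice in the automorphism group of the product of the
trees of degrees $p+1$ and $\ell+1$. Its congruence quotient of level $q$ has
vertex set $\operatorname{PSL}_2(\Z/q)$, and the horizontal graph is the
Ramanujan graph $X^{p,q}$; see \cite{JorLiv,Lub}. For fixed $p$ and $\ell$ these
are $h$-expanders with $h$ independent of $q$, and the injectivity radius tends
to infinity with $q$.
\end{example}

\begin{thm}\label{thm:product}
Let $\Gamma$ be a connected, locally finite, vertex-transitive graph and $h>0$.
There are $r\in\N$ and $\varepsilon>0$ with the following property. Let
$X\subset\Gamma$ be a subgraph which is a finite quotient of a product of trees
of injectivity radius at least $r$ and whose horizontal graph is an $h$-expander.
Then at least $\varepsilon|X|$ vertices of $X$ are not $r$-convex.
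\end{thm}
\begin{proof}
Otherwise there is, for each $n\geq2$, such a subgraph $X$ of injectivity radius
at least $n$ in which fewer than $|X|/n^2$ vertices fail to be $n$-convex. Its
vertical degree satisfies $3\leq d'\leq b$.

We define a ladder system $R$ of length $n$ over the horizontal graph of $X$. Let
$P_x$ be the uniform measure on the non-backtracking vertical paths of length $n$
starting at $x$. The product structure translates these paths across a horizontal
edge $(x,y)$, bijectively onto those starting at $y$. Let $P_{xy}$ be the uniform
measure on the resulting ladders.

These ladders lift to convex ladders in $T\times T'$. The covering map is
injective on balls of radius $n$, so they are convex in $X$. The non-backtracking
random walk on a regular graph is stationary. Hence, under $\E_{x\sim y}P_{xy}$,
each of the $2(n+1)$ vertices of the ladder is uniformly distributed on $X$. By
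Lemma \ref{lem:subgraph}, the ladder is convex in $\Gamma$ with probability at
least $1-2(n+1)/n^2$.

Along a subsequence, $\lambda_R$ therefore converges to a law $\lambda$
concentrated on convex ladders. By stationarity, $\mu=\pr_*\lambda$ is shift
invariant. Moreover, $P_x[w]\leq2^{-k}$ for each path $w$ of length $k\leq n$.
This bound is preserved when we move $x$ to $o$, average over $K$ and over $x$,
and pass to the limit. So $\mu^o$ has no atoms, and neither has any of the
measures $\mu_w$.

Apply Proposition \ref{prop:prolong} with $\delta=1/(3b)$ and a large $n$, the
measure $p_n$ being the point mass at $R$. Both endpoints of a uniformly chosen
oriented \emph{vertical} edge are uniformly distributed. Thus there is a vertical
edge $(x,x')$ with
\begin{equation}\label{eq:goodedge}
\|\nu_x-\nu_{x'}\|+(1-\|m_x\|)\leq2\delta.
\end{equation}

Let $C$ be the set of rays $u$ which are parallel to their own shift $\sigma u$.
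We claim that $C$ is countable. For $u\in C$, choose a finite chain of infinite
convex ladders leading from $u$ to $\sigma u$, and record the initial vertices of
their rails. By \eqref{eq:causal}, this finite list together with
$u_0,\dots,u_j$ determines $(\sigma u)_j=u_{j+1}$. By induction the list
determines $u$, which proves the claim.

Let $A$ be the set of taut rays outside $C$ which begin with $(x,x')$, and let
$B$ be its saturation. The measure $P_x$ gives mass $1/d'$ to this initial edge.
By part (i) of the proposition, $m_x$ gives it mass at least
$1/d'-(1-\|m_x\|)$. As $m_x$ has no atoms and is concentrated on taut rays, the
same lower bound holds for $m_x(A)$. Together with \eqref{eq:goodedge} this gives
$$m_{x'}(B)\geq\frac1{d'}-2\delta>0.$$

The measure $m_{x'}$ is concentrated on rays starting at $x'$. Let $v\in B$ be
such a ray, say parallel to $u\in A$. The ray $\sigma u$ is taut and starts at
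$x'$. It stays at bounded distance from $u$, and therefore from $v$. Finally,
$\sigma u\neq v$ because $u\notin C$. So $v$ forks. This contradicts
\eqref{eq:nofork}.
\end{proof}

\begin{example}
It is not enough to assume in Theorem \ref{thm:product} that the whole graph $X$
is an expander. By \cite{Osa,GruSis} there are regular expanders $Z_n$ of
unbounded girth which are convex in the Cayley graph of one finitely generated
group $G$. The products $Z_n\times Z_n$ are expanders, they are quotients of a
product of trees of unbounded injectivity radius, and they are convex in the
Cayley graph of $G\times G$. Their horizontal graphs are disconnected. The
theorem thus separates reducible from irreducible quotients, as the normal
subgroup theorem does for lattices.

Similarly, $Z_n\times\Z$ is convex in the Cayley graph of $G\times\Z$. So
expanders do admit arbitrarily long convex homotopies in groups, and what Theorem
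\ref{thm:homotopy} restricts is only the change of size.
\end{example}

We close by pointing out what is missing for a coarse statement. Convexity was
used in two ways. Lemma \ref{lem:fork} needs that a rail is determined by its
endpoints, which would also hold for suitable normal forms. The estimate
\eqref{eq:martingale} needs that the first $j$ steps of one rail, together with
the first rung, determine the first $j$ steps of the other. For a general coarse
contraction the second rail may depend on later steps of the first, and we do not
know how to control this dependence. It remains open whether a coarsely
contractible group can contain an expander.

\begin{thebibliography}{BGTT22}

\bibitem[BS06]{BadSha}
U.~Bader and Y.~Shalom.
\newblock Factor and normal subgroup theorems for lattices in products of groups.
\newblock {\em Invent. Math.}, 163:415--454, 2006.

\bibitem[BGTT22]{BGTT}
\'E.~Bonnet, C.~Geniet, R.~Tessera, and S.~Thomass\'e.
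\newblock Twin-width VII: groups.
\newblock Preprint, arXiv:2204.12330, 2022.

\bibitem[BM00]{BurMoz}
M.~Burger and S.~Mozes.
\newblock Lattices in product of trees.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 92:151--194, 2000.

\bibitem[EM06]{EmeMey}
H.~Emerson and R.~Meyer.
\newblock Dualizing the coarse assembly map.
\newblock {\em J. Inst. Math. Jussieu}, 5(2):161--186, 2006.

\bibitem[EW23]{EngWul}
A.~Engel and C.~Wulff.
\newblock Coronas for properly combable spaces.
\newblock {\em J. Topol. Anal.}, 15, 2023.

\bibitem[Gro03]{Gro}
M.~Gromov.
\newblock Random walk in random groups.
\newblock {\em Geom. Funct. Anal.}, 13:73--146, 2003.

\bibitem[GS18]{GruSis}
D.~Gruber and A.~Sisto.
\newblock Infinitely presented graphical small cancellation groups are
acylindrically hyperbolic.
\newblock {\em Ann. Inst. Fourier}, 68:2501--2552, 2018.

\bibitem[HLS02]{HLS}
N.~Higson, V.~Lafforgue, and G.~Skandalis.
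\newblock Counterexamples to the Baum--Connes conjecture.
\newblock {\em Geom. Funct. Anal.}, 12(2):330--354, 2002.

\bibitem[JL00]{JorLiv}
B.~W.~Jordan and R.~Livn\'e.
\newblock The Ramanujan property for regular cubical complexes.
\newblock {\em Duke Math. J.}, 105:85--103, 2000.

\bibitem[Lim26]{Lim}
\newblock $\lim^1$-Pairings between coarse co-assembly and assembly.
\newblock Preprint, arXiv:2612.22182, 2026.

\bibitem[Lub94]{Lub}
A.~Lubotzky.
\newblock {\em Discrete groups, expanding graphs and invariant measures}.
\newblock Birkh\"auser, Basel, 1994.

\bibitem[Mar91]{Mar}
G.~A.~Margulis.
\newblock {\em Discrete subgroups of semisimple Lie groups}.
\newblock Springer, Berlin, 1991.

\bibitem[Ope26]{OpenAI}
OpenAI.
\newblock A counterexample to the coarse Novikov conjecture.
\newblock Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[Osa20]{Osa}
D.~Osajda.
\newblock Small cancellation labellings of some infinite graphs and applications.
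\newblock {\em Acta Math.}, 225:159--191, 2020.

\bibitem[Wul14]{Wul}
C.~Wulff.
\newblock Coarse co-assembly as a ring homomorphism.
\newblock arXiv:1412.1691, 2014.

\end{thebibliography}
\end{document}
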